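# Relativistic Static Thin Disks of Perfect Fluid with Finite Radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static thin disks of perfect fluid, with finite radius and a vacuum exterior, are shown to exist for a prescribed equation of state. The pressure is positive and isotropic, the rim carries no line source, and all the energy conditions hold on the whole disk. The disks exist from the Newtonian limit at least until one of them contains a circular photon orbit. For soft equations of state they exist at every central pressure, with unbounded central redshift. The method rests on a maximum principle for the tidal field.

## 1 Introduction

Thin disks are among the few nonspherical bodies whose gravitational field can be treated exactly in general relativity. Static disks without radial pressure go back to Bonnor and Sackfield [1] and to Morgan and Morgan [2]. Radial pressure was introduced by Morgan and Morgan [3] and used by Chamorro, Gregory and Stewart [4] in a study of collapse. González and Letelier [5] built finite disks with radial stress from a conformal map. All their models with positive radial pressure have negative energy density near the rim, and they suggested that another map might remove this defect.

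Finite radius, pressure support and acceptable matter have proved hard to combine. Pichon and Lynden-Bell [6] obtained acceptable infinite disks from curved cuts through vacuum metrics, but the azimuthal pressure failed to be positive in all their finite models. The finite perfect fluid disks of Espitia and González [7] have negative energy density. Those of Vogt and Letelier [8] have positive energy density but infinite radius. In these exact solutions the equation of state is read off from the metric. Disks with prescribed matter have been computed numerically, for polytropes by Kley [9] and for a collisionless gas by Schenk, Shapiro and Teukolsky [10]. Existence theorems are known for Newtonian disks [11, 12] and for relativistic spheres [13]. To our knowledge there is none for finite relativistic disks supported by fluid pressure, even in weak fields.

Here we prove such a theorem, without a weak field assumption. It answers the question of [5] affirmatively, and the pressure can moreover be made isotropic with an equation of state chosen in advance. We follow the strategy of global continuation, in which a sign condition is preserved along the solutions [14, 15]. The relevant sign turns out to be that of the azimuthal tidal field. This field obeys a maximum principle in vacuum and a favorable boundary condition on any fluid disk without photon orbits.

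Section 2 reduces the field equations to a free boundary problem and states the results. Existence is proved in Sec. 3 and extended to all central pressures for soft matter in Sec. 4. Section 5 gives three families of disks, and Sec. 6 lists what remains open.

## 2 Static Thin Disks of Perfect Fluid

### 2.1 The Vacuum Field

We set $G=c=1$. On each side of the disk the metric has the Weyl form

$$g=-e^{2\nu}dt^2+e^{-2\nu}\left[\rho^2d\varphi^2+e^{2\lambda}(d\rho^2+dz^2)\right], \tag{1}$$

and the vacuum equations are

$$\nu_{\rho\rho}+\nu_\rho/\rho+\nu_{zz}=0,\qquad \lambda_\rho-i\lambda_z=\rho\,(\nu_\rho-i\nu_z)^2 . \tag{2}$$

We require $\nu\to0$ at infinity and $\lambda=0$ on the axis. The metric is then asymptotically flat and the axis is regular.

As in [3, 6], we keep the region $D=\{z>f(\rho)\}$ of an auxiliary Euclidean space and glue it to its mirror image. Here $f\ge0$, and $f=0$ for $\rho\ge a$. The disk is the part $\rho\le a$ of $\partial D$. On the rest of $\partial D$ we impose $\nu_z=0$, so that the two halves join smoothly there.

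Put $f'=-\tan\theta$. Let $s$ be the Euclidean arc length along the cut, measured from the axis, and let $\partial_\perp$ be the Euclidean normal derivative into $D$. Then

$$\partial_s+i\partial_\perp=e^{i\theta}(\partial_\rho+i\partial_z). \tag{3}$$

A dot will denote $\rho\,\partial_s$. With $X=\rho\nu_s$ and $Y=\rho\nu_\perp$, equation (2) gives

$$\dot\lambda-i\rho\lambda_\perp=e^{i\theta}(X-iY)^2 . \tag{4}$$

Suppose that $f\in C^{2,\alpha}$ and $\nu\in C^{1,\alpha}(\overline D)$ for some $\alpha>0$, rim included. Let $W$ map the first quadrant conformally onto the meridian section of $D$, sending $0,1,\infty$ to the center, the rim and infinity. By reflection in the axis and the Kellogg–Warschawski theorem [16], $W$ is $C^{2,\alpha}$ up to the boundary and $W'\neq0$. The metric then takes the form used in [5], with

$$R=\operatorname{Re}W,\qquad \Phi=2\nu,\qquad \Lambda=2\lambda+\ln|W'|^2 .$$

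These functions are $C^{1,\alpha}$ on each side of the plane of the disk and continuous across it. Hence the rim has no conical singularity or other line source.

### 2.2 The Surface Energy-Momentum Tensor

Let $\mu=2\pi\rho\,e^{\lambda-\nu}$. Israel's junction conditions [17] give the surface energy density and pressures (see Eq. (5.4) of [6]):

$$2\mu p_r=\sin\theta,\qquad 2\mu p_\varphi=\dot\theta+\rho\lambda_\perp,\qquad \mu(\epsilon+p_r+p_\varphi)=Y . \tag{5}$$

The cuts with radial pressure in [5] are half spheroids, with $\theta=\pi/2$, $\dot\theta>0$ and $X=0$ at the rim. There (4) and (5) give $2\mu\epsilon=-(Y-1)^2-\dot\theta<0$, whatever the potential. We shall instead let the matter determine the cut.

We describe a barotropic fluid by functions $\epsilon(h)$ and $p(h)$ of the logarithmic enthalpy $h$, with

$$\frac{dp}{dh}=\epsilon+p,\qquad p(0)=0 . \tag{6}$$

Write $\sigma=\epsilon+2p$ and $w=2p/\sigma$. On the disk we put $h=\nu_{\rm rim}-\nu$ and impose

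$$Y=\mu\,\sigma(h),\qquad \sin\theta=2\mu\,p(h)=wY . \tag{7}$$

These two conditions suffice. Differentiating the second and using (6) gives

$$\dot\theta\cos\theta=(\cos\theta+\dot\lambda)\sin\theta-2XY,$$

while (4) gives $2XY=\dot\lambda\sin\theta+\rho\lambda_\perp\cos\theta$. Therefore

$$\dot\theta+\rho\lambda_\perp=\sin\theta . \tag{8}$$

By (5), the layer has $p_r=p_\varphi=p(h)$ and energy density $\epsilon(h)$.

### 2.3 The Equation of State

We assume that

$$\epsilon(h)=h^n\hat\epsilon(h),\qquad 0<n<2,\qquad \frac{d\epsilon}{dh}>0\ \text{ for }h>0, \tag{9}$$

where $\hat\epsilon$ is smooth and positive on $[0,\infty)$. At low density the fluid is thus a polytrope of index $n$. By (6), $\sigma=h^n\hat\sigma(h)$ and $w=h\,\hat w(h)$, with $\hat\sigma$ and $\hat w$ smooth and positive. We fix any finite $h_*>0$ such that $p\le\epsilon$ on $[0,h_*]$. On this interval $w\le2/3$.

A *regular disk* with central enthalpy $h_c\le h_*$ is a solution of (2) and (7), with the boundary conditions of Sec. 2.1, such that:

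- $0<a<\infty$, $f\in C^{2,\alpha}$ and $\nu\in C^{1,\alpha}(\overline D)$ for some $\alpha>0$;
- $f$ and $\nu$ are smooth away from the rim;
- $h$ decreases strictly from $h_c$ at the center to $0$ at the rim.

Such a disk has $0<p_r=p_\varphi\le\epsilon$ in its interior, and these quantities vanish at the rim. The weak, strong and dominant energy conditions therefore hold everywhere.

A circle of the disk is a *photon orbit* if it carries a null geodesic of the induced metric. This happens when $\rho e^{-2\nu}$ is stationary along the disk, that is, when $2X=\cos\theta$.

**Theorem 1.** *For every such equation of state, at least one of the following holds.*

*(a) There is a regular disk for every $h_c\in(0,h_*]$.*

*(b) There is $h_1\in(0,h_*]$ such that a regular disk exists for every $h_c\in(0,h_1]$, and a regular disk with $h_c=h_1$ contains a photon orbit.*

**Theorem 2.** *For every $\Gamma>1$ there is $\delta>0$, depending only on $\Gamma$, such that (a) holds whenever*

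$$1\le\frac{d\ln p}{d\ln\epsilon}\le\Gamma\quad\text{and}\quad p\le\delta\epsilon\qquad\text{for }0<h\le h_* .$$

Since $\delta$ does not depend on $h_*$, Theorem 2 puts no limit on the depth of the gravitational potential.

## 3 Static Disks with a Prescribed Equation of State

We rescale the coordinates so that the rim is at $\rho=1$. The only change in the equations is that now $\mu=2\pi a\rho\,e^{\lambda-\nu}$.

Besides the strong maximum principle and Hopf's boundary lemma [18], we use three standard facts about the problem

$$\Delta v=0\ \text{ in }D,\qquad v_\perp=S\ \text{ on }\partial D,\qquad v\to0\ \text{ at infinity}. \tag{10}$$

Here $|f'|\le1$, $S$ is bounded, and $f=S=0$ for $\rho>1$.

**(F1)** The unique solution is $v(x)=-\int_{\partial D}N(x,x')S(x')\,dA'$, where $c\le|x-x'|\,N(x,x')\le C$ with absolute positive constants.

**(F2)** There are absolute constants $C,\beta>0$ such that $\|v\|_{C^\beta}\le C\sup|S|$ and

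$$|N(x,x')-N(\bar x,x')|\le C\,|x-\bar x|^\beta\,|x-x'|^{-1-\beta}\quad\text{if }|x-\bar x|\le|x-x'|/10 .$$

**(F3)** Suppose that $f\in C^{j+1,\alpha}$ and $S\in C^{j,\alpha}$ in a ball about a boundary point, with $j\ge0$. In a smaller ball, $\|\nabla v\|_{C^{j,\alpha}}\le C(\operatorname{osc}v+\|S\|_{C^{j,\alpha}})$, where $C$ depends on $f$ only through its norm.

Flattening $\partial D$ and reflecting turns (10) into a uniformly elliptic equation in divergence form on $\mathbb R^3$. Then (F1) is the bound of Littman, Stampacchia and Weinberger [19], and (F2) is the De Giorgi–Nash estimate [18]. Fact (F3) is the boundary Schauder estimate [20].

### 3.1 The Fixed Point Problem

We use a parameter $\tau\in[-1,h_*]$. For $\tau>0$ it is the central enthalpy, and we write $\nu=\tau v$ and $h=\tau y$. The value $\tau=0$ is the Newtonian limit. Negative values deform the Newtonian problem to a trivial one.

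Let $\mathcal B$ be the Banach space of triples $(y,\ell,\ln k)\in C^1[0,1]\times C^1[0,1]\times\mathbb R$ with $y(1)=0$. A subscript $+$ denotes the positive part. Given such a triple, define on $[0,1]$

$$S=k\,e^{\ell+\tau y_+}\,y_+^n\,\frac{\hat\sigma(\tau y_+)}{\hat\sigma(\tau)},\qquad \sin\theta=\tau\rho\,w(\tau y_+)\,S\qquad(\tau\ge0), \tag{11}$$

$$S=k\left[(1+\tau)\,e^{\ell}y_+^n-\tau(1-\rho^2)\right],\qquad \theta=0\qquad(\tau\le0). \tag{12}$$

Where $\max\sin\theta<2/3$, put $f(\rho)=\int_\rho^1\tan\theta\,d\rho'$ and solve (10). Let $\bar v(\rho)$ be the value of $v$ on the cut. Let $\bar\lambda(\rho)$ be the value there of the function $\lambda$ obtained from (2) with $\nu=\tau_+v$. On the open set where also $d=\bar v(1)-\bar v(0)>0$, define

$$\mathcal T_\tau(y,\ell,\ln k)=\left(\frac{\bar v(1)-\bar v}{d},\ \bar\lambda,\ \ln\frac kd\right).$$

On bounded sets, $S$ and $\nabla f$ are bounded in $C^\alpha$ with $\alpha=\min(n,1/2)$. In the supremum norm they depend continuously on the triple and on $\tau$. By (F3), $\bar v$ and $\bar\lambda$ are bounded in $C^{1,\alpha}$. Together with uniqueness for (10), this shows that $\mathcal T$ is continuous, and compact on bounded sets where $d$ stays away from zero.

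At a fixed point we have $d=1$, $y=\bar v(1)-\bar v$, $y(0)=1$ and $\ell=\bar\lambda$. If $\tau>0$, equations (11) are exactly (7), with

$$2\pi a=\tau k\,e^{\nu_{\rm rim}}/\sigma(\tau).$$

Fixed points are smooth wherever $y>0$, including the center. Indeed, if $v,f\in C^{j+1,\alpha}$ in Cartesian coordinates, then (2), (11) and (12) give $\lambda,S\in C^{j+1,\alpha}$ and $f\in C^{j+2,\alpha}$. By (F3), $v\in C^{j+2,\alpha}$. Near the center these bounds are locally uniform on the set of fixed points. Thus convergence of fixed points in $\mathcal B$ implies $C^2$ convergence of $y$ near $\rho=0$, and hence uniform convergence of $v_s/\rho=-y'\cos\theta/\rho$.

It follows that the two functions

$$\mathcal L=\cos\theta-2\tau_+\rho v_s,\qquad \mathcal E=\frac{v_s}{\rho}\left(\cos\theta-\tau_+\rho v_s\right)-\tau_+(1-w)S^2$$

depend continuously, in $C[0,1]$, on the fixed point and on $\tau$. We call a fixed point *admissible* if $\mathcal L\ge0$ and $\mathcal E\ge0$ on $[0,1]$. The zeros of $\mathcal L$ are the photon orbits.

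An admissible fixed point has $v_s\ge0$, so $y$ is nonincreasing and $0\le y\le1$. If $\tau>0$, the inequality $\mathcal E\ge0$ gives

$$(1-w)Y^2\le X(\cos\theta-X)\le\tfrac14\cos^2\theta .$$

Since $\sin\theta=wY$, $w\le2/3$ and $\mathcal L\ge0$, we obtain

$$0\le\theta\le\frac\pi6,\qquad 0\le X\le\frac12,\qquad 0\le Y\le1,\qquad \rho|\nabla\lambda|=X^2+Y^2\le3X . \tag{13}$$

**Lemma 1.** *An admissible fixed point with $\tau>0$ is a regular disk, and $v_s>0$ at its rim.*

*Proof.* Define $\psi$ by $\psi_\rho=\rho\nu_z$ and $\psi_z=-\rho\nu_\rho$, with $\psi=0$ on the axis. It satisfies $\psi_{\rho\rho}-\psi_\rho/\rho+\psi_{zz}=0$. Along the disk $\psi_s=Y\ge0$, so $\psi$ rises to $M=\int Y\,ds>0$ at the rim and keeps this value on the plane beyond. At infinity, $\nu=-M/|x|+O(|x|^{-2})$ and $\psi=M(1-z/|x|)+o(1)$.

Hence $\psi<M$ in $D$. Near the rim $f=O((1-\rho)^2)$ by (11), so Hopf's lemma applies there. It gives $\psi_z<0$, that is, $v_s>0$.

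Consequently $y>0$ and $S>0$ on $[0,1)$, and (13) gives $v_s>0$ on $(0,1]$. Finally, $\sin\theta$ is $y^{n+1}$ times a $C^{1,\alpha}$ function, so $f$ is $C^{2,\alpha}$ across the rim. ∎

If $n>1$, then $S$ is also of class $C^{1,\alpha}$ across the rim, for a possibly smaller $\alpha$. By (F3), the vacuum curvature is then bounded everywhere.

### 3.2 The Sign of the Tidal Field

**Lemma 2.** *If an admissible fixed point has $\mathcal L>0$ on $[0,1]$, then $\mathcal E>0$ on $[0,1]$.*

*Proof.* First let $\tau\le0$. Then $\mathcal E=v_\rho/\rho$, and $S$ is nonincreasing and not identically zero. At the point $x=(\rho,0)$ of the plane $z=0$,

$$v_\rho=\frac1{2\pi}\int_{x_1'>0}(-\partial_1S)(x')\left[\frac1{|x-x'|}-\frac1{|x+x'|}\right]d^2x' . \tag{14}$$

For $|x|,|x'|\le1$ the bracket is at least $\rho x_1'/4$. So $v_\rho/\rho$ has a positive lower bound.

Now let $\tau>0$, and introduce

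$$Q=1-2\rho\,(\nu_\rho-i\nu_z)=e^{u+i\chi}.$$

The quantity $(1-|Q|^2)/4\rho^2=\nu_\rho/\rho-|\nabla\nu|^2$ is $e^{2\lambda-2\nu}$ times the tidal component $R_{\hat t\hat\varphi\hat t\hat\varphi}$. On the disk, with $\eta=\chi-\theta$,

$$e^{u+i\eta}=(\cos\theta-2X)+i(2Y-\sin\theta)=\mathcal L+2i\mu(\epsilon+p),\qquad 1-e^{2u}=4\tau\rho^2\mathcal E . \tag{15}$$

*The equation in vacuum.* Laplace's equation gives $(\partial_\rho+i\partial_z)Q=i\operatorname{Im}Q/\rho$. Where $Q\ne0$ this reads

$$(\partial_\rho+i\partial_z)(u+i\chi)=ie^{-i\chi}\sin\chi/\rho, \tag{16}$$

or $u_\rho-\chi_z=\sin^2\chi/\rho$ and $u_z+\chi_\rho=\sin\chi\cos\chi/\rho$. Hence

$$u_{\rho\rho}+u_{zz}=-\frac{\sin^2\chi}{\rho^2}+\frac{\chi_\rho\sin2\chi+\chi_z\cos2\chi}{\rho}.$$

When $\chi_\rho$ and $\chi_z$ are eliminated, the terms without derivatives cancel:

$$u_{\rho\rho}+u_{zz}=\frac{u_\rho\cos2\chi-u_z\sin2\chi}{\rho}. \tag{17}$$

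So $|Q|$ obeys the strong maximum principle off the axis. Extend $\nu$ evenly across the plane outside the disk. We have $|Q|\le1$ on the disk, $|Q|=1$ on the axis and $|Q|\to1$ at infinity. Also $|Q|<1$ far out on the plane, because $M>0$. Therefore $|Q|<1$ at every vacuum point off the axis.

*The boundary condition.* Let $0<\rho<1$. By (15), $\cos\eta>0$ and $\sin\eta>0$. The logarithmic derivative of $e^u\sin\eta=2\mu(\epsilon+p)$ is

$$\dot u+\dot\eta\cot\eta=e^u\cos\eta+\dot\lambda-X\,\frac{d\epsilon}{dp}. \tag{18}$$

From (3) and (16),

$$\dot\eta=\cos\eta\,\sin(\eta+\theta)-\rho u_\perp-\dot\theta .$$

From (4) and (8), $\dot\lambda+i\dot\theta=i\sin\theta+\frac14e^{-i\theta}(1-Q)^2$. Multiplying by $e^{i\eta}$ and taking the imaginary part,

$$\dot\lambda\sin\eta+\dot\theta\cos\eta=\sin\theta\cos\eta+\tfrac14\sin(\eta-\theta)-e^u\sin\eta\cos\eta+\tfrac14e^{2u}\sin(3\eta+\theta).$$

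We multiply (18) by $\sin\eta$, insert these two relations, and use the identity

$$\cos^2\eta\,\sin(\eta+\theta)=\sin\theta\cos\eta+\tfrac14\sin(\eta-\theta)+\tfrac14\sin(3\eta+\theta).$$

The result is

$$\rho\,(u_\perp\cos\eta-u_s\sin\eta)=\tfrac14(1-e^{2u})\sin(3\eta+\theta)+X\sin\eta\,\frac{d\epsilon}{dp}. \tag{19}$$

Suppose that $\mathcal E=0$ at a point with $0<\rho<1$. There $u$ attains its maximum $0$, so $u_s=0$, and (19) gives $u_\perp\ge0$. Hopf's lemma for (17) gives $u_\perp<0$, a contradiction.

*The center.* Near the center, $V=-u/\rho^2\ge0$ is a smooth function of $\rho^2$ and $z$. At the center it equals $2\tau\mathcal E(0)$. Equation (17) becomes

$$V_{\rho\rho}+\frac3\rho V_\rho+V_{zz}+\frac{2\sin^2\chi}{\rho}V_\rho+\frac{\sin2\chi}{\rho}V_z=-\frac{4\sin^2\chi}{\rho^2}V\le0 .$$

The first three terms are the Laplacian of $\mathbb R^5$. The other coefficients are bounded, since $\sin\chi=O(\rho)$. If $V$ vanished at the center, the strong maximum principle and Hopf's lemma in $\mathbb R^5$ would give $V_\perp>0$ there.

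In that case, however, $u=O(\rho^4)$ and $u_s=O(\rho^3)$ along the disk. Dividing (19) by $\rho^3$ and letting $\rho\to0$ gives $-V_\perp\ge0$. So $\mathcal E(0)>0$.

*The rim.* There $\mathcal E=v_s(1-X)$, which is positive by Lemma 1 and (13). ∎

### 3.3 The Size of the Disks

**Lemma 3.** *The admissible fixed points form a compact subset of $[-1,h_*]\times\mathcal B$.*

*Proof.* The positive constants $c$ and $C$ below depend only on $h_*$ and the equation of state. By (13) if $\tau>0$, and trivially otherwise,

$$|\ell(\rho)-\ell(\rho')|\le3\tau_+\,|y(\rho)-y(\rho')|,\qquad \ell(0)=0 . \tag{20}$$

Hence $S\le Ck$, and $S(\rho)\le CS(\rho')$ whenever $\rho'\le\rho$. If $\tau\ge-1/2$, we also have $S\ge cky^n$. With $m(\rho)=\int_0^\rho S\rho'\,ds'$ it follows that $\rho^2S\le Cm(\rho)$.

Let $T=-\bar v$, so that $T=y+T(1)$. From (F1),

$$T(\rho)\ge c\left[\frac{m(\rho)}\rho+\int_\rho^1S\,d\rho'\right],\qquad 1\le T(0)\le C\int_0^1S\,d\rho,\qquad 0<T(1)\le Cm(1). \tag{21}$$

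The last bound uses $S\le Cm(1)$ on $[1/2,1]$. The second already gives $k\ge c$. The main task is to bound $k$ from above.

*A virial inequality.* Put $I=\int y\,dm$. For harmonic $v$,

$$\nabla\cdot\left[2(x\cdot\nabla v)\nabla v-|\nabla v|^2x\right]=-|\nabla v|^2 .$$

On the cut, the position vector has components $x_s=\rho\cos\theta-f\sin\theta\le\rho$ and $x_\perp=\rho\sin\theta+f\cos\theta\ge0$. Green's identity and integration over $D$ give

$$T(1)\,m(1)\le\int T\,dm=\frac1{2\pi}\int_D|\nabla v|^2=\int\left[2Sv_sx_s+(S^2-v_s^2)\,x_\perp\right]\rho\,ds .$$

The first term on the right is at most $C\int m\,v_s\,ds$, which equals $CI$ after integration by parts. The second vanishes if $\tau\le0$. If $\tau>0$, then $w\le C\tau y$, and so

$$\rho\sin\theta\le C\tau^2y\,m\le C\tau^2I,\qquad f\le\tau\int w\,dm\le C\tau^2I .$$

Moreover (13) gives $\int S^2\rho\,ds\le(3/\tau)\int v_s\,ds=3/\tau$. So the second term is at most $CI$ as well.

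Thus $T(1)\,m(1)\le CI$. Since $I\le m(1)$, we get $T(1)\le C$. With (21) this yields

$$T\le C,\qquad \int_0^1S\,d\rho\le C,\qquad \rho S\le C,\qquad T(1)^2\le CI\le C\int_0^1y\,d\rho . \tag{22}$$

*The upper bound on $k$.* For $\tau\le-1/2$ it follows at once from (12) and (22). For $\tau\ge-1/2$ we adapt an argument that Ramming and Rein [21] used for spheres.

Suppose that $k\to\infty$ along a sequence. Then $y^n\le C/(k\rho)$, so $T(1)\to0$ by (22). By (21),

$$1\le C\int_0^\rho S\,d\rho'+C\int_\rho^1S\,d\rho'\le Ck\rho+CT(\rho).$$

So there is a constant $b\in(0,1)$ with $T(b/k)\ge b$. For large $k$ we then have $y\ge b/2$ on $[0,b/k]$, and hence $m(b/k)\ge c/k$.

Fix $j\ge1$ and consider the radius $\rho=j/k$. There $c/j\le T\le C$. Since $T(1)\to0$, we have $y\ge T/2$ at this radius for large $k$. Hence

$$T\ge c\,m/\rho\ge c\rho S\ge c\,j\,T^n,\qquad\text{so}\qquad j\le CT^{1-n}\le C\max(1,j^{\,n-1}).$$

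The constant does not depend on $j$. As $n<2$, the inequality is false for large $j$. Therefore $k\le C$.

*Compactness.* Now $S$ is uniformly bounded. By (F2), $y$ is uniformly Hölder continuous, and by (20) so is $\ell$. Then $S$ and $\nabla f$ are uniformly Hölder continuous. By (F3), $y$ and $\ell$ are bounded in $C^{1,\alpha'}$ for some $\alpha'>0$.

Every sequence thus has a convergent subsequence. Along it $d=1$ and $\sin\theta\le1/2$, so the limit lies in the domain of $\mathcal T$. The limit is a fixed point, and it is admissible by the continuity of $\mathcal L$ and $\mathcal E$. ∎

### 3.4 Existence of the Disks

We can now prove Theorem 1. Let $0<\tau_0\le h_*$, and let $\mathcal A$ be the set of admissible fixed points with $-1\le\tau\le\tau_0$. Suppose that $\mathcal L>0$ for all of them.

By Lemma 2 they also satisfy $\mathcal E>0$, so $\mathcal A$ is relatively open in the set of all fixed points with $\tau\le\tau_0$. By Lemma 3 it is compact. Hence $\mathcal A$ has a bounded open neighborhood $\mathcal O$ in $[-1,\tau_0]\times\mathcal B$ on whose closure $\mathcal T$ is compact and has no other fixed points. The Leray–Schauder degree of $\mathrm{Id}-\mathcal T_\tau$ on the slice $\mathcal O_\tau$ is therefore independent of $\tau$ [14].

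At $\tau=-1$ we have $S=k(1-\rho^2)$, and $\mathcal T_{-1}$ is a constant map. Its only fixed point is admissible by (14). The degree is thus $1$, and $\mathcal A$ contains a point for every $\tau\le\tau_0$. By Lemma 1 these points give regular disks for all $h_c\in(0,\tau_0]$.

If no admissible fixed point has a zero of $\mathcal L$, we take $\tau_0=h_*$ and obtain (a). Otherwise those that have a zero form a nonempty compact set. On it $\tau$ attains a minimum $h_1$, which is positive because $\mathcal L=1$ for $\tau\le0$. The argument above applies to every $\tau_0<h_1$, and the fixed point attaining the minimum is a regular disk with a photon orbit. This is (b). ∎

## 4 Static Disks with Arbitrary Central Pressure

To prove Theorem 2 we show that, under its hypotheses, every admissible fixed point with $\tau>0$ satisfies

$$X\le C\delta^{1/6}. \tag{23}$$

In this section the constants depend only on $\Gamma$. Since $\cos\theta\ge\sqrt3/2$, the bound (23) gives $\mathcal L>0$ for small $\delta$. Section 3.4 then gives (a).

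The bounds (13) have absolute constants. Together with (8) they give $|\dot\mu|\le3\mu$ and $|\dot\theta|\le2$. By hypothesis $w\le2\delta$. Fix $\rho_0\in(0,1]$, and let $\mu_0,p_0,\epsilon_0,\sigma_0,w_0,Y_0$ be the values at the radius $\rho_0/4$. On the part of the disk with $\rho_0/4\le\rho\le2\rho_0$ we have $c\mu_0\le\mu\le C\mu_0$.

**The size of $Y$.** By (6), (7) and (13),

$$-\dot p=(\epsilon+p)X\ge\tfrac16\sigma Y^2=\tfrac16\mu^2\sigma^3 .$$

Integrate this from $\rho_0/4$ to $\rho_0/2$. Since $\sigma$ decreases outward, $p_0\ge c\mu_0^2\sigma^3$ for all $\rho\ge\rho_0/2$. Also $2\mu_0p_0=w_0Y_0\le w_0$. Therefore

$$Y\le Cw_0^{1/3}\qquad\text{on }[\rho_0/2,\,2\rho_0]. \tag{24}$$

As $\rho_0$ is arbitrary, $Y\le C\delta^{1/3}$ on the whole disk.

**The continuity of $Y$.** For $\rho\ge\rho_0/4$ put $q=p/p_0\in[0,1]$. Then $|\dot q|\le\sigma_0X/p_0\le1/w_0$. The hypothesis on $d\ln p/d\ln\epsilon$ gives

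$$\epsilon/\epsilon_0\le q^{1/\Gamma},\qquad 0\le\frac{d(\epsilon/\epsilon_0)}{dq}\le q^{1/\Gamma-1}.$$

So $\sigma/\sigma_0=(1-w_0)\,\epsilon/\epsilon_0+w_0q$ is uniformly Hölder continuous in $q$, with exponent $1/\Gamma$.

We measure Hölder seminorms in the variable $\rho/\rho_0\in[1/2,2]$, with $Y=0$ beyond the rim. From $Y=Y_0(\mu/\mu_0)(\sigma/\sigma_0)$ we get $[Y]_{1/\Gamma}\le C/w_0$. Interpolating with (24), for $\alpha=1/(8\Gamma)$,

$$[Y]_\alpha\le(2\sup Y)^{7/8}\,[Y]_{1/\Gamma}^{1/8}\le Cw_0^{1/6}\le C\delta^{1/6}. \tag{25}$$

**The oscillation of $\nu$.** Let $P$ be a point of the disk at radius $\rho_0$, and let $x\in D$ with $|x-P|\le\rho_0/2$. By (F1),

$$|\nu(x)-\nu(P)|\le C\delta^{1/3}\int|N(x,x')-N(P,x')|\,\frac{dA'}{\rho'} .$$

The part of the integral with $\rho'\le8\rho_0$ is bounded by (F1), since the integrable singularities of $1/\rho'$ and of $N$ are at least $\rho_0/2$ apart. By (F2), the rest is at most $C\rho_0^\beta\int_{8\rho_0}^\infty\rho'^{\,-1-\beta}d\rho'\le C$. So the oscillation of $\nu$ in this ball is at most $C\delta^{1/3}$.

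Rescale the ball to unit size. There the cut is uniformly $C^{1,1}$, because $|\dot\theta|\le2$. Then (F3), (24) and (25) give $\rho_0|\nabla\nu(P)|\le C\delta^{1/6}$. This proves (23) and Theorem 2. ∎

## 5 Some Families of Disks

### 5.1 Polytropic Disks

Let $p=K\Sigma^{1+1/n}$ and $\epsilon=\Sigma+np$, where $\Sigma$ is the rest mass per unit area. Then $e^h=1+(n+1)K\Sigma^{1/n}$, so (9) holds for $0<n<2$. Theorem 1 thus proves the existence of static polytropic disks of the kind computed in [9].

For $1\le n<2$ we have $p\le\epsilon$ at every density, so $h_*$ is arbitrary. Each such polytrope either forms disks at all central pressures or forms a disk compact enough to contain a photon orbit.

### 5.2 Collisionless Disks

Consider particles of unit mass confined to the disk, as in [10]. Their energy $E$ is conserved, so

$$F=A\,(1-E/E_0)^{n-1}\ \text{ for }E<E_0,\qquad F=0\ \text{ otherwise},$$

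solves the Vlasov equation. Take $A>0$ and $E_0=e^{\nu_{\rm rim}}$. Integration over the two-dimensional momentum space gives

$$\epsilon=2\pi Ae^{3h}\int_{e^{-h}}^1(1-\xi)^{n-1}\xi^2\,d\xi,\qquad p=\pi A\int_{e^{-h}}^1(1-\xi)^{n-1}\left(e^{3h}\xi^2-e^h\right)d\xi .$$

For $0<n<2$ these functions satisfy (6) and (9), and $p\le\epsilon/2$ for all $h$. Theorem 1 therefore gives finite static disk solutions of the Einstein–Vlasov system, with the same alternative as in Sec. 5.1. The case $n=1/2$ is the non-rotating member of the relativistic Kalnajs family of [10]. The case $n=1$ is a degenerate two-dimensional Fermi gas.

### 5.3 Disks with Unbounded Redshift

For $0<n<2$ and a constant $\epsilon_1>0$, take

$$\epsilon=\epsilon_1\xi^n,\qquad p=\delta\,\epsilon\,\frac{\xi}{1+\xi},\qquad \xi\ge0 .$$

Then

$$\frac{d\ln p}{d\ln\epsilon}=1+\frac1{n(1+\xi)},\qquad \frac{dh}{d\xi}=\frac{\delta}{1+(1+\delta)\xi}\left(n+\frac1{1+\xi}\right).$$

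So $h$ ranges over $[0,\infty)$, and (9) holds. Choose $\delta$ as in Theorem 2 with $\Gamma=1+1/n$, and smaller than $1/\Gamma$, so that the speed of sound is below that of light.

This single equation of state has a regular disk at every central pressure. Since $\nu_{\rm rim}<0$, the central redshift satisfies $1+z_c>e^{h_c}$, and so it takes arbitrarily large values.

## 6 Concluding Remarks

The negative energy density of the disks in [5] comes from a cut that meets the symmetry plane at a right angle. When the fluid determines the cut, the cut meets the plane tangentially. Finite disks supported by isotropic pressure alone then satisfy all the energy conditions. They exist for every equation of state of the form (9), from the Newtonian limit at least up to a photon orbit or to the end of the range where $p\le\epsilon$. For soft matter they exist at every central pressure.

The solutions are not obtained in closed form, and we have not evaluated the constant $\delta$ or studied uniqueness and stability. At a photon orbit the coefficient of $u_\perp$ in (19) vanishes, and the argument stops. Whether disks of stiff matter continue to exist beyond that point remains open.
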